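\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lin}{\ell_{\mathrm{lin}}}
\newcommand{\cyc}{\ell_{\mathrm{cyc}}}
\DeclareMathOperator{\STS}{STS}

\title{The optimal constant for cyclic sequencings of\\ Steiner triple systems is $5/18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can $\ell$ be if the points of some Steiner triple system of order $v$ can be placed around a circle so that no $\ell$ consecutive points contain a block? Blackburn and Etzion proved that $\ell\le 0.329v+O(1)$. We show that the answer is exactly $\lfloor(5v+19)/18\rfloor$ for all admissible $v\ge7$, except that it may be smaller by one when $v\equiv9,15\pmod{18}$. In particular, this answers a question of Erskine and Griggs. We also improve both the upper and the lower bound for points placed on a line.
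\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Steiner triple system} of order $v$, or $\STS(v)$, is a family of $3$-subsets, called \emph{blocks}, of a set of $v$ points, such that each pair of points lies in exactly one block. One exists precisely when $v\equiv1,3\pmod 6$, and such orders are called \emph{admissible}. An ordering of the points is an \emph{$\ell$-good sequencing} if no $\ell$ consecutive points contain a block. It is \emph{cyclically $\ell$-good} if this remains true when the ordering is read around a circle. The first notion is due to Kreher and Stinson~\cite{KS} and the second to Blackburn and Etzion~\cite{BE}.

Let $\lin(v)$ be the largest $\ell$ for which some $\STS(v)$ has an $\ell$-good sequencing, and define $\cyc(v)$ in the same way for cyclically $\ell$-good sequencings. Clearly $\cyc(v)\le\lin(v)$. The following problem is studied in~\cite{BE,EG,SV}.

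\begin{prob}
\label{prob:main}
Determine $\cyc(v)$ and $\lin(v)$.
\end{prob}

Stinson and Veitch~\cite{SV} proved that
\begin{equation}
\label{eq:SV}
\lin(v)\le (v+2)/3\qquad\text{for all admissible }v\ge7.
\end{equation}
Blackburn and Etzion~\cite{BE} showed that this has the right order of magnitude, by constructing systems with $(v+3)/4$-good sequencings for infinitely many $v$. In the cyclic case they lowered the upper bound to $\cyc(v)\le0.329v+O(1)$. Erskine and Griggs~\cite{EG} investigated small orders by computer, and left open whether any $\STS(21)$ has a cyclically $7$-good sequencing. The picture is quite different if \emph{every} $\STS(v)$ is required to have a good sequencing. Horsley and \'O~Cath\'ain~\cite{HO} showed that one can then take $\ell$ of order $\sqrt v$, which is optimal up to a factor $O(\sqrt{\log v})$.

We solve the cyclic case of Problem~\ref{prob:main} exactly for four of the six admissible residues modulo $18$, and to within one for the other two. Throughout, let
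\[
f(v):=\left\lfloor\frac{5v+19}{18}\right\rfloor .
\]

\begin{theo}
\label{theo:cyclic}
Let $v\ge7$ be admissible. If $v\equiv1,3,7,13\pmod{18}$, then $\cyc(v)=f(v)$. If $v\equiv9,15\pmod{18}$, then $f(v)-1\le\cyc(v)\le f(v)$.
\end{theo}

Thus $\cyc(v)=5v/18+O(1)$. Since $f(21)=6$, the system sought by Erskine and Griggs does not exist. In the linear case we do not determine the constant, but we shrink the known range $[1/4,1/3]$ at both ends.

\begin{theo}
\label{theo:linear}
For all sufficiently large admissible $v$, we have $5v/18-1<\lin(v)<0.304v$.
\end{theo}

Both upper bounds come from adding up the distances within blocks in two ways. The lower bound is constructive, and rotates a set of base blocks for which this count is almost tight. Its tools are classical: Heffter's method of difference triples (see~\cite{CR}) and Skolem-type sequences. The nested runs of triples that we use are the standard ones from the theory of Langford sequences, where a similar sum gives the necessary condition relating length and defect (see Simpson~\cite{Si}).

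\section{Proof of Theorem~\ref{theo:cyclic}}
\label{sec:cyclic}

We identify the points, in their cyclic order, with $\bZ_v$, and put $h:=(v-1)/2$. For an integer $x$, let $\|x\|$ be the distance from $x$ to the nearest multiple of $v$. The \emph{length} of a pair $\{x,y\}$ of points is $\|x-y\|$. In this section $[a,b]$ denotes a set of consecutive integers. Each length in $[1,h]$ belongs to exactly $v$ pairs.

Here is an informal picture of an optimal system. Measure lengths in units of $v/18$, so that they range from $0$ to $9$. Every block needs a pair of length at least $5$. Two thirds of the blocks have two lengths between $1$ and $5$ whose sum lies between $5$ and $7$, and these blocks use up both ranges. Each of the other blocks has one length below $1$ and two lengths above $7$. Our first proposition says that one cannot do better, and the second realises the picture.

\begin{prop}
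\label{prop:upper}
If an $\STS(v)$ has a cyclically $\ell$-good sequencing and $3(\ell-1)<v$, then $\ell\le(5v+19)/18$.
\end{prop}

Let $L:=f(v)-1$ if $v\equiv9,15\pmod{18}$, and $L:=f(v)$ otherwise. A \emph{difference triple} is a triple $(a,b,c)$ of positive integers with $a+b=c$. Its \emph{lengths} are $\|a\|$, $\|b\|$ and $\|c\|$.

\begin{prop}
\label{prop:triples}
Let $v\ge7$ be admissible, with $v\ne9$. There is a family of difference triples whose lengths list every element of $[1,h]\setminus\{v/3\}$ exactly once, and in which every triple has a length that is at least $L$.
\end{prop}

These two statements give the theorem.

\begin{proof}[Proof of Theorem~\ref{theo:cyclic}]
For $v\in\{7,9,15\}$, the upper bound follows from~\eqref{eq:SV}. For every other admissible $v\ge7$ we have $3f(v)<v$: indeed $f(13)=4$, $f(19)=6$, and $(5v+19)/6<v$ when $v>19$. Proposition~\ref{prop:upper} then excludes $\ell=f(v)+1$, and hence every larger $\ell$ as well.

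The lower bound is trivial for $v=9$, where $L=2$. Otherwise take the triples of Proposition~\ref{prop:triples}. For each triple $(a,b,c)$, take the $v$ translates of $\{0,a,c\}$ in $\bZ_v$ as blocks. They cover each pair of length $\|a\|$, $\|b\|$ or $\|c\|$ exactly once. If $3\mid v$, add the $v/3$ distinct translates of $\{0,v/3,2v/3\}$, and note that $v/3\ge L$ in this case. We obtain an $\STS(v)$ in which every block has a pair of length at least $L$. No such pair lies within $L$ consecutive points, so $\cyc(v)\ge L$.
\end{proof}

We now prove the propositions, beginning with the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $s:=\ell-1$. Call a pair \emph{short} if its length is at most $s$, and \emph{long} otherwise.

We claim that every block has a long pair. Suppose that a block has three short pairs, and consider the three arcs into which it cuts the circle. If each arc had length at most $h$, then $v\le3s$, contrary to our assumption. So some arc has length $g>h$. Its ends form a pair of length $v-g\le s$, and the block lies within $v-g+1\le\ell$ consecutive points. This contradiction proves the claim.

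Let $\mathcal B$ be the set of blocks with exactly two short pairs, and write $|\mathcal B|=xv$, where $x$ need not be an integer. There are $sv$ short pairs and $v(v-1)/6$ blocks, and each block outside $\mathcal B$ has at most one short pair. Hence
\begin{equation}
\label{eq:count}
s\le \frac{v-1}{6}+x .
\end{equation}

Let $S$ be the total length of the $2xv$ short pairs in the blocks of $\mathcal B$, and let $T$ be the total length of their $xv$ long pairs. Summing the triangle inequality block by block gives $T\le S$.

Next we estimate these sums length by length. If a list of $zv$ non-negative integers contains no value more than $v$ times, then its sum is at least
\[
\sum_{i=0}^{zv-1}\lfloor i/v\rfloor=v\int_0^z\lfloor u\rfloor\,du\ge v\,\frac{z(z-1)}2 ,
\]
where we used $\int_0^z(u-\lfloor u\rfloor)\,du\le z/2$. Apply this with $z=2x$ to the numbers $s-d$, where $d$ runs over the lengths counted by $S$. Then apply it with $z=x$ to the numbers $d-s-1$, where $d$ runs over the lengths counted by $T$. As no pair lies in two blocks, we get
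\[
xv\left(s+1+\frac{x-1}{2}\right)\le T\le S\le 2xv\left(s-\frac{2x-1}{2}\right).
\]
Therefore $5x\le2s+1$, which also holds if $x=0$. Together with~\eqref{eq:count} this gives $3s\le 5(v-1)/6+1$, that is, $\ell=s+1\le(5v+19)/18$.
\end{proof}

To deal with the smallest and the largest lengths in the construction, we need some known results. A \emph{Skolem pairing} of a set of $2n$ integers is a partition of it into $n$ pairs with differences $1,2,\dots,n$. The empty set has one, and translating a set does not affect whether it has one. Part~(i) below is due to Baker~\cite{Ba}, and its cases $j=2n+1$ and $j=2n$ go back to Skolem~\cite{Sk} and O'Keefe~\cite{OK}. Part~(ii) is due to Rosa~\cite{Ro}.

\begin{lemma}
\label{lemma:skolem}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] Let $j\in[1,2n+1]$. The set $[1,2n+1]\setminus\{j\}$ has a Skolem pairing if $j$ is odd and $n\equiv0,1\pmod4$, or if $j$ is even and $n\equiv2,3\pmod4$.
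\item[(ii)] The set $[1,2n+2]\setminus\{n+1,2n+1\}$ has a Skolem pairing if $n\ge2$ and $n\equiv1,2\pmod4$.
\end{enumerate}
\end{lemma}

We use these results in a folded form, which reflects the identity $\|x\|=\|v-x\|$. For $j\in[1,4m]$, write $\bar\jmath:=\min\{j,4m+1-j\}$.

\begin{lemma}
\label{lemma:fold}
Let $m\ge1$ and $d\in\{m,2m,3m-1\}$, with $(m,d)\ne(2,5)$. There are $m$ pairs $(p,q)$ of elements of $[1,4m]$ such that the differences $q-p$ are $1,\dots,m-1$ and $d$, and the numbers $\bar p,\bar q$ list every element of $[1,2m]$ exactly once.
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $4$.

Let $d=m$. By Lemma~\ref{lemma:skolem}(i) we may take a Skolem pairing of $[1,2m]$ if $m\equiv0,1$, and of $[1,2m+1]\setminus\{2m\}$ if $m\equiv2,3$. This works because $2m+1$ folds to $2m$.

Let $d=2m$. If $m\equiv1,2$, take $(1,2m+1)$ and a Skolem pairing of $[2,2m-1]$. If $m\equiv0,3$ and $m\ge7$, take $(1,2m+1)$, $(m+3,2m+2)$ and a Skolem pairing of $[2,2m-2]\setminus\{m+3\}$. The latter exists by Lemma~\ref{lemma:skolem}(i) with $n=m-2$ and $j=m+2$, and $2m+2$ folds to $2m-1$. For $m=3$ take $(1,2),(5,7),(3,9)$, and for $m=4$ take $(1,2),(7,9),(3,6),(4,12)$.

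Finally let $d=3m-1$, so that $m\ne2$. Take the pair $(1,3m)$, in which $3m$ folds to $m+1$. If $m\equiv0,1$, add a Skolem pairing of $[2,2m]\setminus\{m+1\}$, using Lemma~\ref{lemma:skolem}(i) with $n=m-1$ and $j=m$. If $m\equiv2,3$, add a Skolem pairing of $[2,2m+1]\setminus\{m+1,2m\}$, using Lemma~\ref{lemma:skolem}(ii) with $n=m-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triples}]
Two orders are handled directly:
\begin{align*}
v=27,\ L=7:&\quad (1,12,13),\ (2,5,7),\ (3,8,11),\ (4,6,10);\\
v=31,\ L=9:&\quad (1,14,15),\ (2,10,12),\ (3,6,9),\ (4,7,11),\ (5,8,13).
\end{align*}
For the other orders, define a \emph{run} of difference triples by
\[
R(a,b,t):=\{(a+2i,\ b-i,\ a+b+i):0\le i<t\}.
\]
Choose two runs and parameters $m,d$ according to the following table.
\[
\begin{array}{l|l|ll|l|l}
v&L&\multicolumn{2}{c|}{\text{runs}}&m&d\\ \hline
18k+1 &5k+1&R(3k+2,2k-1,k)  &R(3k+1,3k,k)  &k  &2m\\
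18k+3 &5k+1&R(k+1,4k,k)     &R(k+2,5k,k)   &k  &m\\
18k+7 &5k+3&R(k+1,4k+2,k+1) &R(k+2,5k+2,k) &k  &m\\
18k+9 &5k+2&R(3k+1,2k+1,k+1)&R(3k+4,3k,k-1)&k+1&3m-1\\
18k+13&5k+4&R(k+1,4k+3,k+1) &R(k+2,5k+3,k) &k+1&3m-1\\
18k+15&5k+4&R(3k+3,2k+1,k+1)&R(3k+4,3k+2,k)&k+1&2m
\end{array}
\]
In each row the first entries of the two runs have opposite parities. The entries of the two runs together list the following sets without repetition.
\[
\begin{array}{l|l|l|l}
v&\text{first entries}&\text{second entries}&\text{third entries}\\ \hline
18k+1 &[3k+1,5k]&[k,3k]\setminus\{2k\}&[5k+1,7k]\\
18k+3 &[k+1,3k]&[3k+1,5k]&[5k+1,7k+1]\setminus\{6k+1\}\\
18k+7 &[k+1,3k+1]&[3k+2,5k+2]&[5k+3,7k+3]\\
18k+9 &[3k+1,5k+1]\setminus\{3k+2\}&[k+1,3k]&[5k+2,7k+2]\setminus\{6k+3\}\\
18k+13&[k+1,3k+1]&[3k+3,5k+3]&[5k+4,7k+4]\\
18k+15&[3k+3,5k+3]&[k+1,3k+2]\setminus\{2k+2\}&[5k+4,7k+5]\setminus\{6k+5\}
\end{array}
\]
Put $r:=h-2m$, and note that $r\ge L$. In every row the runs use each length in $[m,r]\setminus\{d,v/3\}$ exactly once, and each third entry is at least $L$.

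If $m=0$, then $v=7$ and we are done. Otherwise the lengths still to be used are $1,\dots,m-1,d$ and those in $[r+1,r+2m]$. The case $(m,d)=(2,5)$ arises only for $v\in\{27,31\}$, so Lemma~\ref{lemma:fold} applies. For each of its pairs $(p,q)$, add the difference triple
\[
(q-p,\ r+p,\ r+q).
\]
Since $v=2r+4m+1$, we have $\|r+j\|=r+\bar\jmath$ for all $j\in[1,4m]$. Thus the new triples use each remaining length exactly once, and each of them has two lengths greater than $r\ge L$.
\end{proof}

The value $f(v)$ is also attained for infinitely many of the orders that Theorem~\ref{theo:cyclic} leaves undecided. Let $v=18k+9$ with $k\equiv0,1\pmod4$. The entries of the triples constructed above for the order $18k+7$ partition $[1,9k+3]$. Develop these triples in $\bZ_{18k+8}$ instead, and add a new point which forms a block with each antipodal pair. Inserting the new point anywhere on the circle gives an $\STS(v)$ with a cyclically $(5k+3)$-good sequencing. Hence $\cyc(v)=f(v)$ whenever $v\equiv9,27\pmod{72}$. The same holds for $v=15$, by the examples in~\cite{EG}.

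\section{Proof of Theorem~\ref{theo:linear}}
\label{sec:linear}

On a line, different distances occur with different frequencies. It is therefore convenient to express the count behind Proposition~\ref{prop:upper} through a weight function. We choose weights for the pairs so that every block has non-negative weight, while the total weight of all pairs is negative.

\begin{proof}[Proof of Theorem~\ref{theo:linear}]
By Theorem~\ref{theo:cyclic} we have $\lin(v)\ge\cyc(v)\ge f(v)-1>5v/18-1$.

For the upper bound, put $\alpha:=0.304$ and suppose that $1,2,\dots,v$ is an $\ell$-good sequencing of an $\STS(v)$ with $\ell\ge\alpha v$. Define
\[
w(t):=\begin{cases}
\max\{t-0.28,\ -0.2\}&\text{if }0\le t<\alpha,\\
\max\{0.56-t,\ 0.1\}&\text{if }\alpha\le t\le1,
\end{cases}
\]
and give each pair $\{x,y\}$ the weight $w(|x-y|/v)$. Let $W$ be the total weight of all pairs.

Consider a block with points $x<y<z$, and put $a:=(y-x)/v$ and $b:=(z-y)/v$. Then $a+b\ge\ell/v\ge\alpha$. If $a,b<\alpha$, then
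\[
w(a)+w(b)+w(a+b)\ge(a-0.28)+(b-0.28)+(0.56-a-b)=0 .
\]
Otherwise two of the three weights are at least $0.1$ and the third is at least $-0.2$, so their sum is again non-negative. The blocks partition the pairs, and so $W\ge0$.

On the other hand, exactly $v-i$ pairs have difference $i$. As $w$ is bounded and piecewise continuous,
\[
\frac{W}{v^2}=\frac1v\sum_{i=1}^{v-1}\Bigl(1-\frac iv\Bigr)w\Bigl(\frac iv\Bigr)=\int_0^1(1-t)w(t)\,dt+o(1).
\]
The four linear pieces of $w$ contribute
\begin{align*}
\int_0^{0.08}-0.2(1-t)\,dt&=-0.01536, &
\int_{0.08}^{0.304}(t-0.28)(1-t)\,dt&<-0.01686,\\
\int_{0.304}^{0.46}(0.56-t)(1-t)\,dt&<0.01748, &
\int_{0.46}^{1}0.1(1-t)\,dt&=0.01458.
\end{align*}
Their sum is less than $-0.00016$. Hence $W<0$ for all sufficiently large $v$, a contradiction.
\end{proof}

\end{document}
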